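\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\DD}{\mathcal{D}^{1,2}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Unbounded volumes in the Yamabe problem\\ via Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\geq 25$, some smooth conformal class on $\Sp^n$ contains metrics of scalar curvature $1$ and arbitrarily large volume. We give a short, self-contained proof of this theorem of Marques and of Gong and Li. The background metric is built from Berger spheres. This turns the Yamabe equation into a Schr\"odinger equation for the flat Laplacian, and reduces the finite-dimensional problem, in all dimensions at once, to the sign of a sum of nine integers.
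\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq3$, and put
$$
L_g:=\Delta_g-c(n)R_g,\qquad c(n):=\frac{n-2}{4(n-1)},\qquad p:=\frac{n+2}{n-2}.
$$
For $u>0$, the metric $u^{4/(n-2)}g$ has scalar curvature $4n(n-1)$ exactly when
\begin{equation}\label{yamabe}
-L_gu=n(n-2)u^p.
\end{equation}
By the work of Yamabe \cite{Y}, Trudinger \cite{T}, Aubin \cite{A} and Schoen \cite{S84}, this equation has a positive solution whenever $-L_g$ is a positive operator.

Schoen \cite{S91} asked whether the set of positive solutions is compact when $(M,g)$ is not conformal to the round sphere, and proved that it is in the locally conformally flat case. After work of Li and Zhu \cite{LZhu}, Druet \cite{D}, Marques \cite{M05}, and Li and Zhang \cite{LZ2,LZ3}, compactness was established for $n\leq24$ by Khuri, Marques and Schoen \cite{KMS}, using the positive mass theorem.

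In the opposite direction, Berti and Malchiodi \cite{BeM}, building on \cite{AM}, found metrics of finite regularity for which compactness fails. Smooth examples are due to Brendle \cite{B} for $n\geq52$ and to Brendle and Marques \cite{BM} for $25\leq n\leq51$. Their solutions consist of a single bubble, so the volumes stay bounded. The subject of this paper is the following stronger failure of compactness.

\begin{thm}\label{main}
Let $n\geq25$. There are a smooth metric $\tilde g$ on $\Sp^n$ and smooth positive solutions $\tilde v_k$ of
$$
-L_{\tilde g}\tilde v_k=n(n-2)\tilde v_k^{\frac{n+2}{n-2}}\quad\text{on }\Sp^n
$$
such that the metrics $\tilde g_k:=\tilde v_k^{4/(n-2)}\tilde g$ satisfy
$$
\Vol(\Sp^n,\tilde g_k)=\int_{\Sp^n}\tilde v_k^{\frac{2n}{n-2}}dV_{\tilde g}\to\infty\quad\text{as }k\to\infty.
$$
\end{thm}

\begin{rem}
The metrics $4n(n-1)\tilde g_k$ have scalar curvature $1$. Also $\max\tilde v_k\to\infty$, so our argument reproves the noncompactness found in \cite{B,BM}. No result of those papers is used.
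\end{rem}

The statement above is Theorem 1.1 of Gong and Li \cite{GL}. They glue $k$ bubbles at scale $e^{-k}$, and introduce weighted H\"older spaces to obtain estimates that are uniform in $k$. Earlier, Marques \cite{M15} had obtained unbounded volumes, on general manifolds of positive Yamabe type, by extending \cite{B,BM} to any finite number of bubbles. Our description of that work follows Caju and Silva Santos \cite{CS}, who adapt it to $Q$-curvature.

These proofs use the metrics $\exp(h)$ of \cite{B,BM}, where $h$ is locally a polynomial tensor built from an algebraic Weyl tensor. A bubble then solves the equation up to an error linear in $h$, while its energy changes by an amount quadratic in $h$. The correction to the bubble therefore enters the leading term of the energy, and has to be identified and estimated. One then needs a strict local minimum of a function of $n+1$ variables, which comes from the long Hessian computations in \cite{B,BM}.

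Our choice of metric removes both steps. We write $\R^n=\R^{n-24}\times\mathbb C^{12}$ and replace the round spheres $\Sp^{23}$ in the second factor by Berger spheres of the same volume. This has three consequences.

\begin{enumerate}
\item On functions that are radial in $\mathbb C^{12}$, the Laplacian is exactly the flat one. The metric enters the equation only through an explicit potential.
\item The potential is quadratic in the deformation. The correction to the bubbles is thus negligible in the energy, and a bound on its norm is all we need.
\item The bubbles can move only along $\R^{n-24}$. There we let the deformation vary through a bump function $a$, so the leading term for a bubble with center $\xi$ and width $\lambda$ is a product $a(\xi)^2G(\lambda)$. No Hessian is needed. It suffices that the polynomial $G$ is not monotone, and one computation for $n=25$ gives this for all $n\geq25$.
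\end{enumerate}

Several ingredients are borrowed. Placing rescaled polynomial perturbations on a sequence of small balls is the idea of \cite{B,BM}, and to first order our deformation is of their type, with the Weyl tensor of $\mathbb{CP}^{12}$. Polynomial perturbations that do not depend on one coordinate appear in work of Gong, Li and Matos \cite{GLM}. As in \cite{M15,CS}, we fix the number of bubbles before choosing their scale, so constants may depend on $k$. The Lyapunov--Schmidt reduction is classical (see \cite{R,AM}), and so is the device of adding a finite-rank operator to remove the kernel (see \cite{Si}). For critical equations whose potential need not be a scalar curvature, solutions of unbounded energy were constructed in \cite{DH,CWY}.

Apart from textbook analysis and Riemannian geometry, we use three facts, each stated where it is needed: the scalar curvature of a Berger sphere, the nondegeneracy of the standard bubble, and Trudinger's regularity theorem.

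\medskip
\noindent\textbf{Organization of the paper.}
Section 2 defines the metric and reduces Theorem \ref{main} to a statement on $\R^n$. Section 3 estimates the approximate solutions, and Section 4 inverts the linearized operator. Section 5 carries out the reduction and solves the finite-dimensional problem.

\medskip
\noindent\textbf{Notations.}

1. Throughout, $n\geq25$ and $m:=n-24\geq1$. Note that $1<p<2$.

2. We write $x=(z,y)\in\R^m\times\R^{24}$, $r:=|y|$ and $\la x\ra:=(1+|x|^2)^{1/2}$. We identify $\R^{24}$ with $\mathbb C^{12}$, and $\xi\in\R^m$ with $(\xi,0)\in\R^n$. A function is \emph{cylindrical} if it depends only on $(z,r)$.

3. $D$ and $\Delta$ are Euclidean, integrals without a domain are over $\R^n$, and $\|\cdot\|_q$ is the $L^q(\R^n)$ norm.

4. $\DD$ is the completion of $C_c^\infty(\R^n)$ for the inner product $\la u,v\ra:=\int Du\cdot Dv$. We use $\|\cdot\|$ for its norm and for operator norms. By the Sobolev inequality, $\|u\|_{p+1}\leq C\|u\|$.

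\section{Preliminaries and Outline}

\subsection{Background Metric}

Write the round metric of $\Sp^{23}\subset\mathbb C^{12}$ as $\eta^2+h$. Here $\eta$ is the $1$-form dual to the unit Hopf field $iy$, and $h$, of rank $22$, is the pullback of the Fubini--Study metric of $\mathbb{CP}^{11}$. For $\epsilon>0$, the Berger metric $\epsilon\eta^2+h$ has scalar curvature
\begin{equation}\label{berger}
528-22\epsilon.
\end{equation}
This is the canonical variation formula \cite[9.70]{Be}: the base has scalar curvature $4\cdot11\cdot12=528$, and $\epsilon=1$ must give $23\cdot22=506$.

\begin{lem}\label{metric}
Let $\psi=r^2\varphi$, where $\varphi\in C_c^\infty(\R^n)$ is cylindrical. Then
$$
\hat g:=|dz|^2+dr^2+r^2\left(e^{44\psi}\eta^2+e^{-2\psi}h\right)
$$
is a smooth metric on $\R^n$, Euclidean outside a compact set. We have $dV_{\hat g}=dx$, the $\hat g$-gradient of a cylindrical function is its Euclidean gradient, and
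\begin{equation}\label{scal}
R_{\hat g}=-506|D\psi|^2+r^{-2}\left(528e^{2\psi}-22e^{48\psi}-506\right).
\end{equation}
\end{lem}

\begin{proof}
Since $r\,dr=y\cdot dy$ and $r^2\eta=iy\cdot dy$,
$$
\hat g=|dz|^2+e^{-2\psi}|dy|^2+\frac{1-e^{-2\psi}}{r^2}(y\cdot dy)^2+\frac{e^{44\psi}-e^{-2\psi}}{r^2}(iy\cdot dy)^2.
$$
The coefficients are smooth because $\psi=r^2\varphi$, and $\hat g$ is Euclidean wherever $\psi=0$, in particular on $\{r=0\}$. The volume form is unchanged because $e^{44\psi}(e^{-2\psi})^{22}=1$. The claim about gradients follows from the block form of $\hat g$.

By the Gauss and Riccati equations, a metric $ds^2+\gamma_s$ has scalar curvature
$$
R_{\gamma_s}-2\partial_s\tr A-(\tr A)^2-\tr(A^2),\qquad A:=\tfrac12\gamma_s^{-1}\partial_s\gamma_s.
$$
Apply this successively to $s=z_1,\dots,z_m,r$. Each time, $A$ vanishes in the remaining flat directions. On $\Sp^{23}$ it has the eigenvalue $\partial_s\log r+22\partial_s\psi$ once and the eigenvalue $\partial_s\log r-\partial_s\psi$ with multiplicity $22$. So
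$$
\tr A=23\,\partial_s\log r,\qquad \tr(A^2)=23(\partial_s\log r)^2+506(\partial_s\psi)^2.
$$
By \eqref{berger}, the metric $r^2e^{-2\psi}(e^{46\psi}\eta^2+h)$ on $\Sp^{23}$ has scalar curvature $r^{-2}(528e^{2\psi}-22e^{48\psi})$. Subtracting the same computation for the flat case $\psi=0$ gives \eqref{scal}.
\end{proof}

Put $\hat V:=-c(n)R_{\hat g}$. By Lemma \ref{metric}, for cylindrical $u\in\DD$ we have, in the sense of distributions,
\begin{equation}\label{schr}
-L_{\hat g}u=-\Delta u-\hat Vu.
\end{equation}
The linear term in the Taylor expansion of \eqref{scal} cancels. For $|\psi|\leq1$ we get
\begin{equation}\label{Vhat}
\hat V=506\,c(n)\left(|D\psi|^2+48r^{-2}\psi^2\right)+O\left(r^{-2}|\psi|^3\right).
\end{equation}

We now choose $\psi$. Let
\begin{equation}\label{f}
f(s)=\sum_{i=1}^5c_is^i:=11s-36s^2+36s^3-12s^4+s^5.
\end{equation}
Fix $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$. In the unit ball of $\R^m$, fix closed balls $B^{k,j}$, for $k\geq1$ and $1\leq j\leq k$, each at positive distance from the union of all the others. For a small $\delta>0$, choose $a_k\in C_c^\infty(\R^m)$ supported in $\bigcup_jB^{k,j}$, not identically zero on any of these $k$ balls, with $\|a_k\|_{C^k}\leq2^{-k}\delta$. Given any sequence $(t_k)_{k\geq1}$ in $(0,1]$, define
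\begin{equation}\label{psi}
\psi(z,y):=\chi(r^2)\sum_{k=1}^\infty a_k(z)\,t_k^{10}f(r^2/t_k^2).
\end{equation}

The functions $r^{-2}t_k^{10}f(r^2/t_k^2)=\sum_ic_it_k^{10-2i}r^{2i-2}$ are polynomials in $y$ with uniformly bounded coefficients. Hence the series for $\varphi=\psi/r^2$ converges in every $C^l$, its support lies in a fixed ball, and $\|\varphi\|_{C^1}\leq C\delta$ with $C$ independent of $(t_k)$. By \eqref{Vhat} and the H\"older and Sobolev inequalities, we can fix $\delta$ so that, for every sequence $(t_k)$,
\begin{equation}\label{coercive}
|\psi|\leq1,\qquad|\hat V|\leq1,\qquad\int|\hat V|u^2\leq\frac12\|u\|^2\quad\text{for all }u\in\DD.
\end{equation}
Only the sequence $(t_k)$ remains to be chosen.

\subsection{Approximate Solutions}

Fix $k$, and write $t:=t_k$ and $V(x):=t^2\hat V(tx)$. We will solve
\begin{equation}\label{scaled}
-\Delta v-Vv=v^p\quad\text{in }\R^n.
\end{equation}
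For $\xi\in\R^m$ and $\lambda>0$, the bubbles
$$
\sigma(x):=(n(n-2))^{\frac{n-2}4}\la x\ra^{2-n},\qquad\sigma_{\xi,\lambda}(x):=\lambda^{-\frac{n-2}2}\sigma\left(\frac{x-\xi}\lambda\right)
$$
are cylindrical solutions of $-\Delta v=v^p$. Let $0<\lambda_-<\lambda_+$ be constants depending only on $n$, to be specified in Lemma \ref{Glemma}. Our parameters and approximate solutions are
$$
\theta=(\xi_j,\lambda_j)_{j=1}^k\in\CC:=\prod_{j=1}^k\left(t^{-1}B^{k,j}\times[\lambda_-,\lambda_+]\right),\qquad u_\theta:=\sum_{j=1}^k\sigma_j,
$$
where $\sigma_j:=\sigma_{\xi_j,\lambda_j}$. Fix $\rho=\rho(k)\in(0,1)$ smaller than the distance from each of $B^{k,1},\dots,B^{k,k}$ to the union of all the other balls. Then
\begin{equation}\label{apart}
|\xi_i-\xi_j|\geq\rho/t\quad\text{for }i\neq j.
\end{equation}

\begin{thm}\label{flat}
For each $k\geq1$ there is $\bar t_k\in(0,1]$ with the following property. If $t_k\leq\bar t_k$, then, whatever the values of $t_l\in(0,1]$ for $l\neq k$, equation \eqref{scaled} has a nonnegative cylindrical weak solution $v_k\in\DD$ with
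$$
\int v_k^{p+1}\geq\left(k-\tfrac12\right)\int\sigma^{p+1}.
$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{flat}]
Take $t_k=\bar t_k$ for every $k$. This fixes one metric $\hat g$. By \eqref{schr}, each $\hat v_k(x):=t_k^{-(n-2)/2}v_k(x/t_k)$ is a weak solution of $-L_{\hat g}\hat v_k=\hat v_k^p$.

Let $\omega:=(2\la x\ra^{-2})^{(n-2)/2}$. Under stereographic projection, $\tilde g:=\omega^{4/(n-2)}\hat g$ is round near the pole, so it is a smooth metric on $\Sp^n$. The map $u\mapsto u/\omega$ is an isomorphism from $\DD$ onto $H^1(\Sp^n)$. By conformal covariance,
$$
\tilde v_k:=(n(n-2))^{-\frac{n-2}4}\,\hat v_k/\omega
$$
is a weak solution of \eqref{yamabe} on $(\Sp^n,\tilde g)$. By Trudinger's theorem \cite[Theorem 3]{T} and the strong maximum principle, a nonnegative, nonzero $H^1$ weak solution of \eqref{yamabe} on a closed connected manifold is smooth and positive. Finally, since $dV_{\hat g}=dx$,
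$$
\int_{\Sp^n}\tilde v_k^{p+1}dV_{\tilde g}=(n(n-2))^{-\frac n2}\int v_k^{p+1}\to\infty.\qedhere
$$
\end{proof}

\noindent\textbf{Convention.} From now on $k$ is fixed. Constants $C$ and $O(\cdot)$ terms may depend on $n$, $k$ and the fixed choices above, but not on $\theta$ or on the sequence $(t_l)$. The symbol $o(1)$ refers to $t=t_k\to0$. It is uniform in $\theta\in\CC$ and in the $t_l$ with $l\neq k$, and so is the phrase ``for small $t$''.

\subsection{Function Spaces and Operators}

Let $X\subset\DD$ be the closed subspace of cylindrical functions. For cylindrical $w\in L^{n/2}$, define a self-adjoint operator $M_w$ on $X$ by $\la M_wu,v\ra=\int wuv$. Then $\|M_w\|\leq C\|w\|_{n/2}$. Moreover $M_w$ is compact, by Rellich's theorem and approximation of $w$ by bounded functions of compact support. The last inequality in \eqref{coercive} is scale invariant, so $\|M_V\|\leq\frac12$.

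Consider the functional
$$
I(v):=\frac12\|v\|^2-\frac12\int Vv^2-\frac1{p+1}\int v_+^{p+1},\qquad v\in X,
$$
and its gradient $F:X\to X$. Since $0<p-1<1$, the map $F$ is $C^1$, with
\begin{equation}\label{Fprime}
F'(v)=1-M_V-pM_{v_+^{p-1}},\qquad\|F'(u)-F'(v)\|\leq C\|u-v\|^{p-1}.
\end{equation}
If $F(v)=0$, then $-\Delta v-Vv=v_+^p$ weakly in $\R^n$, because any test function can be averaged over the rotations of $y$.

Define unitary operators on $X$ by
$$
(T_jv)(x):=\lambda_j^{-\frac{n-2}2}v\left(\frac{x-\xi_j}{\lambda_j}\right).
$$
Let $Z_0:=-\frac{n-2}2\sigma-x\cdot D\sigma$ and $Z_\mu:=-\partial\sigma/\partial z_\mu$ for $1\leq\mu\leq m$. By parity, these functions are mutually orthogonal. For $\nu=(j,\mu)$, write $\partial_\nu:=\lambda_j\,\partial/\partial\lambda_j$ if $\mu=0$ and $\partial_\nu:=\lambda_j\,\partial/\partial\xi_{j,\mu}$ otherwise, and put
$$
Z_\nu:=\partial_\nu u_\theta=T_jZ_\mu,\qquad P_\theta\phi:=\sum_\nu\la\phi,Z_\nu\ra Z_\nu.
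$$
For fixed $u,v\in X$ and $i\neq j$, we have $\la T_iu,T_jv\ra=o(1)$. Indeed, if $u$ and $v$ have compact support this product vanishes for small $t$ by \eqref{apart}, and such functions are dense. Thus
\begin{equation}\label{gram}
\la Z_\nu,Z_{\nu'}\ra=\|Z_\mu\|^2\delta_{\nu\nu'}+o(1),\qquad\|\partial_\nu Z_{\nu'}\|\leq C.
\end{equation}
The second bound holds because $\partial_\nu Z_{\nu'}$ is either zero or the image of a fixed function under $T_j$.

\subsection{Outline}

We show that $\|F(u_\theta)\|=O(t^{11})$ and that $F'(u_\theta)+P_\theta$ has a bounded inverse. Correcting $u_\theta$ therefore changes the energy by $O(t^{22})$. The potential lowers the energy by a term of order $t^{20}$, which is larger. This term is greatest in the interior of $\CC$, and so the corrected energy has an interior minimum, which gives the solution.

\section{Properties of the Approximate Solutions}

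Let $I_0:=\frac12\|\sigma\|^2-\frac1{p+1}\int\sigma^{p+1}$.

\begin{prop}\label{approx}
For $\theta\in\CC$,
\begin{align}
\|F(u_\theta)\|&\leq Ct^{11},\label{err}\\
\Big\|u_\theta^{p-1}-\sum_j\sigma_j^{p-1}\Big\|_{n/2}&\leq Ct,\label{split}\\
I(u_\theta)&=kI_0-\frac12\sum_j\int V\sigma_j^2+O(t^{21}).\label{energy}
\end{align}
\end{prop}

We first describe the potential. Put
$$
W(r):=r^2f'(r^2)^2+12r^{-2}f(r^2)^2,
$$
a nonnegative polynomial of degree $18$.

\begin{lem}\label{potential}
For $1\leq j\leq k$ and $x\in\R^n$,
\begin{equation}\label{Vbound}
|V(x)|\leq t^2,\qquad|V(x)|\leq Ct^{20}\la x-\xi_j\ra^{18}.
\end{equation}
Moreover, uniformly for $x$ in any fixed ball,
\begin{equation}\label{Vlimit}
t^{-20}V(\xi_j+x)=2024\,c(n)\,a_k(t\xi_j)^2\,W(r)+o(1).
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \eqref{coercive}. It implies the second where $|x-\xi_j|\geq\rho/t$.

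For $|x|<\rho/t$, only the $k$-th term of \eqref{psi} is present at the point $t\xi_j+tx$, and $\chi=1$ there. So
$$
\Psi(x):=\psi(t\xi_j+tx)=t^{10}a_k(t\xi_j+tz)f(r^2).
$$
By scaling, $V(\xi_j+x)$ is given by the right side of \eqref{Vhat} with $\Psi$ in place of $\psi$. In this region $t\la r\ra\leq2$, $|\Psi|\leq1$, and
$$
r^{-1}|\Psi|+|D_y\Psi|\leq Ct^{10}\la r\ra^9,\qquad|D_z\Psi|\leq Ct^{11}\la r\ra^{10}\leq Ct^{10}\la r\ra^9.
$$
This completes the proof of \eqref{Vbound}. On a fixed ball, $|D_z\Psi|^2=O(t^{22})$, $r^{-2}|\Psi|^3=O(t^{30})$, and
$$
|D_y\Psi|^2+48r^{-2}\Psi^2=4t^{20}a_k(t\xi_j+tz)^2W(r).
$$
Since $a_k(t\xi_j+tz)=a_k(t\xi_j)+O(t)$ there, we obtain \eqref{Vlimit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $\Omega_j$ be the set where $\sigma_j$ is the largest of the $k$ bubbles, and let $S_j:=u_\theta-\sigma_j$. By \eqref{apart}, $\min\{\sigma_i,\sigma_j\}\leq Ct^{n-2}$ for $i\neq j$. On $\Omega_j$ we thus have $S_j\leq C\min\{t^{n-2},\sigma_j\}$, and so
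\begin{equation}\label{tail}
S_j\leq Ct^\tau\la x-\xi_j\ra^{\tau+2-n}\qquad\text{for }0\leq\tau\leq n-2.
\end{equation}
Put $E_q:=|u_\theta^q-\sum_i\sigma_i^q|$. On $\Omega_j$ we have $E_q\leq C\sigma_j^{q-1}S_j$ if $q\geq1$, and $E_q\leq CS_j^q$ if $0<q\leq1$. Taking $\tau=n-2$, $\frac{n-2}2$, $\frac{n-2}4$ and $1$ in \eqref{tail} gives, in this order, the following bounds on $\Omega_j$:
\begin{align*}
E_{p+1}&\leq Ct^{n-2}\la x-\xi_j\ra^{-n-2},&E_p&\leq Ct^{\frac{n-2}2}\la x-\xi_j\ra^{-\frac{n+6}2},\\
E_{p-1}&\leq Ct\la x-\xi_j\ra^{-3},&E_2&\leq Ct\la x-\xi_j\ra^{5-2n}.
\end{align*}
Integrate, using \eqref{Vbound} and $n\geq25$:
\begin{equation}\label{Es}
\|E_{p+1}\|_1\leq Ct^{23},\quad\|E_p\|_{\frac{2n}{n+2}}\leq Ct^{11},\quad\|E_{p-1}\|_{\frac n2}\leq Ct,\quad\|VE_2\|_1\leq Ct^{21}.
\end{equation}
The third estimate is \eqref{split}.

The geometric mean of the two bounds in \eqref{Vbound} gives $|V|\sigma_j\leq Ct^{11}\la x-\xi_j\ra^{11-n}$. The function $\la x\ra^{11-n}$ lies in $L^{2n/(n+2)}$ because $n>24$. Since
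$$
\la F(u_\theta),\phi\ra=-\int(Vu_\theta+E_p)\phi,
$$
estimate \eqref{err} follows from \eqref{Es} and the Sobolev inequality.

Finally, $u_\theta^{p+1}\geq u_\theta\sum_i\sigma_i^p$, so
$$
0\leq\sum_{i\neq j}\la\sigma_i,\sigma_j\ra=\sum_{i\neq j}\int\sigma_i^p\sigma_j\leq\|E_{p+1}\|_1.
$$
Hence $|I(u_\theta)-\sum_jI(\sigma_j)|\leq C\|E_{p+1}\|_1+\|VE_2\|_1\leq Ct^{21}$. As $I(\sigma_j)=I_0-\frac12\int V\sigma_j^2$, this is \eqref{energy}.
\end{proof}

\section{Linearized Elliptic Operator $F'(u_\theta)$}

\begin{prop}\label{inverse}
For small $t$, the operator $\mathcal L_\theta:=F'(u_\theta)+P_\theta$ is invertible on $X$, and $\|\mathcal L_\theta^{-1}\|\leq C$.
\end{prop}

We use the nondegeneracy of the bubble \cite{R,BE}: the solutions $\phi\in\DD$ of $-\Delta\phi=p\sigma^{p-1}\phi$ are the linear combinations of $Z_0$ and the $n$ partial derivatives of $\sigma$. Averaging over the rotations of $y$ shows that the kernel of $1-pM_{\sigma^{p-1}}$ on $X$ is spanned by $Z_0,\dots,Z_m$.

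\begin{proof}
Consider the compact operator
$$
K:=pM_{\sigma^{p-1}}-\sum_{\mu=0}^m\la\,\cdot\,,Z_\mu\ra Z_\mu.
$$
Suppose $(1-K)\phi=0$. Pairing with $Z_\mu$ gives $\la\phi,Z_\mu\ra=0$ for each $\mu$. Then $\phi$ both lies in the kernel of $1-pM_{\sigma^{p-1}}$ and is orthogonal to it, so $\phi=0$. By the Fredholm alternative, $1-K$ is invertible.

Let $K_j:=T_jKT_j^{-1}$. By \eqref{Fprime} and \eqref{split}, in operator norm,
\begin{equation}\label{Lsum}
\mathcal L_\theta=1-M_V-\sum_{j=1}^kK_j+O(t).
\end{equation}
We claim that
\begin{equation}\label{products}
\|K_iK_j\|=o(1)\quad(i\neq j),\qquad\|M_VK_j\|=o(1).
\end{equation}
Being compact, $K$ is a norm limit of finite sums of operators $\la\,\cdot\,,u\ra v$ with $u,v\in X\cap C_c^\infty$. Since $\|M_V\|\leq\frac12$ and the $T_j$ are unitary, it is enough to prove \eqref{products} when $K$ is such a sum. In that case $K_iK_j=0$ for small $t$, by \eqref{apart}. Also, by \eqref{Vbound},
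$$
\|M_VT_jv\|\leq C\|V\,T_jv\|_{\frac{2n}{n+2}}\leq C(v)\,t^2.
$$
This proves the claim.

Now expand the product $(1-M_V)(1-K_1)\cdots(1-K_k)$. Every term with at least two operator factors is $o(1)$ by \eqref{products}. So \eqref{Lsum} gives
$$
\mathcal L_\theta=(1-M_V)(1-K_1)\cdots(1-K_k)+o(1).
$$
The product has an inverse of norm at most $2\|(1-K)^{-1}\|^k$, and the proposition follows.
\end{proof}

\section{Nonlinear Elliptic Operator $F$}

\subsection{Implicit Function Theorem}

Consider the penalized functional
$$
J(\theta,v):=I(v)+\frac12\sum_\nu\la v-u_\theta,Z_\nu\ra^2.
$$
Its gradient in $v$ is $F(v)+P_\theta(v-u_\theta)$.

\begin{prop}\label{reduction}
For small $t$ there is a $C^1$ map $\CC\ni\theta\mapsto\phi_\theta\in X$ with
\begin{equation}\label{aux}
F(u_\theta+\phi_\theta)+P_\theta\phi_\theta=0,\qquad\|\phi_\theta\|\leq Ct^{11}.
\end{equation}
The function $\Phi(\theta):=J(\theta,u_\theta+\phi_\theta)$ satisfies
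\begin{equation}\label{Phi}
\Phi(\theta)=I(u_\theta)+O(t^{22}).
\end{equation}
If $\theta$ is an interior critical point of $\Phi$, then $F(u_\theta+\phi_\theta)=0$.
\end{prop}

\begin{proof}
Let $N(\phi):=\phi-\mathcal L_\theta^{-1}\big(F(u_\theta+\phi)+P_\theta\phi\big)$. Then
$$
N'(\phi)=\mathcal L_\theta^{-1}\big(F'(u_\theta)-F'(u_\theta+\phi)\big).
$$
By \eqref{Fprime} and Proposition \ref{inverse}, $\|N'\|\leq\frac12$ on a closed ball about $0$ whose radius does not depend on $t$ or $\theta$. By \eqref{err}, $\|N(0)\|\leq Ct^{11}$. So for small $t$, the map $N$ has a unique fixed point $\phi_\theta$ in this ball, and $\|\phi_\theta\|\leq2\|N(0)\|$. This gives \eqref{aux}. The operator
$$
F'(u_\theta+\phi_\theta)+P_\theta=\mathcal L_\theta\big(1-N'(\phi_\theta)\big)
$$
is invertible, so the implicit function theorem and uniqueness show that $\phi_\theta$ is $C^1$ in $\theta$. Taylor's formula gives
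$$
|\Phi(\theta)-I(u_\theta)|\leq\|F(u_\theta)\|\,\|\phi_\theta\|+C\|\phi_\theta\|^2\leq Ct^{22}.
$$

Put $b_\nu:=\la\phi_\theta,Z_\nu\ra$. By \eqref{aux}, the $v$-gradient of $J$ vanishes at $u_\theta+\phi_\theta$. Only the explicit dependence of $J$ on $\theta$ therefore contributes to the derivative of $\Phi$:
$$
\partial_\nu\Phi=\sum_{\nu'}\big(\la\phi_\theta,\partial_\nu Z_{\nu'}\ra-\la Z_\nu,Z_{\nu'}\ra\big)b_{\nu'}.
$$
By \eqref{gram} and \eqref{aux}, the matrix on the right is invertible for small $t$. At a critical point, all $b_\nu$ thus vanish. Then $P_\theta\phi_\theta=0$, and \eqref{aux} gives $F(u_\theta+\phi_\theta)=0$.
\end{proof}

\subsection{Estimates of Leading Terms}

Define
$$
G(\lambda):=\int W(r)\,\sigma_{0,\lambda}^2\,dx>0,\qquad G_k(\theta):=\sum_{j=1}^ka_k(t\xi_j)^2G(\lambda_j).
$$
The integral converges because the integrand is $O(\la x\ra^{22-2n})$.

\begin{prop}\label{expansion}
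We have $\Phi(\theta)=kI_0-1012\,c(n)\,t^{20}\big(G_k(\theta)+o(1)\big)$.
\end{prop}

\begin{proof}
By \eqref{Vbound}, $t^{-20}|V(\xi_j+x)|\,\sigma_{0,\lambda_j}(x)^2\leq C\la x\ra^{22-2n}$, which is integrable. Using this bound outside a large ball and \eqref{Vlimit} inside it, we get
$$
t^{-20}\int V\sigma_j^2=2024\,c(n)\,a_k(t\xi_j)^2G(\lambda_j)+o(1).
$$
Now combine \eqref{energy} and \eqref{Phi}.
\end{proof}

The next lemma is the only place where the particular coefficients in \eqref{f} matter.

\begin{lem}\label{Glemma}
For every $n\geq25$ there are $0<\lambda_-<\lambda_+$ such that
$$
\max_{[\lambda_-,\lambda_+]}G>\max\{G(\lambda_-),G(\lambda_+)\}.
$$
\end{lem}

\begin{proof}
We have
$$
W(r)=\sum_{l=2}^{10}d_l\,r^{2l-2},\qquad d_l:=\sum_{i+j=l}(ij+12)c_ic_j.
$$
Write $\la x\ra^{4-2n}=\Gamma(n-2)^{-1}\int_0^\infty\tau^{n-3}e^{-\tau\la x\ra^2}d\tau$ and integrate first in $x$. Since $y\in\R^{24}$, this gives
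$$
\int r^{2l-2}\la x\ra^{4-2n}dx=\frac{\pi^{n/2}}{\Gamma(12)\Gamma(n-2)}\,\Gamma(11+l)\,\Gamma\left(\tfrac n2-1-l\right).
$$
By scaling, $G(\lambda)$ is a positive constant times $Q_n(\lambda^2)$, where
$$
Q_n(s):=\sum_{l=2}^{10}d_l\,\Gamma(11+l)\,\Gamma\left(\tfrac n2-1-l\right)s^l.
$$
It suffices to show that $Q_n$ is not nondecreasing on $(0,\infty)$. For then there are $\lambda'<\lambda_+$ with $G(\lambda')>G(\lambda_+)>0$, and since $G(0+)=0$, any small $\lambda_-<\lambda'$ will do.

First let $n=25$. The numbers $\Gamma(11+l)\Gamma(\frac{23}2-l)4^{-l}$ are proportional to the positive numbers $w_l$ defined by
$$
w_2=33660,\qquad w_{l+1}=\frac{11+l}{42-4l}\,w_l.
$$
So $Q_{25}'(\frac14)$ has the sign of $\sum_ll\,d_lw_l$. The terms are as follows.
$$
\begin{array}{r|r|r|r}
l&d_l&w_l&l\,d_lw_l\\ \hline
2&1573&33660&105\,894\,360\\
3&-11088&12870&-428\,107\,680\\
4&32616&6006&783\,566\,784\\
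5&-50880&3465&-881\,496\,000\\
6&44870&2520&678\,434\,400\\
7&-22320&2380&-371\,851\,200\\
8&5976&3060&146\,292\,480\\
9&-768&5814&-40\,186\,368\\
10&37&19380&7\,170\,600
\end{array}
$$
The last column sums to $-282\,624$. Hence $Q_{25}'(\frac14)<0$.

Now let $n>25$. Euler's Beta integral, applied to each monomial, gives
$$
\Gamma\left(\tfrac{n-25}2\right)Q_{25}(s)=\int_0^1Q_n(s/\tau)\,\tau^{\frac{21}2}(1-\tau)^{\frac{n-27}2}\,d\tau.
$$
The integral converges because $Q_n$ has degree $10$. If $Q_n$ were nondecreasing, $Q_{25}$ would be too, and we have just seen that it is not.
\end{proof}

\subsection{Proof of the Main Theorem}

It remains to prove Theorem \ref{flat}.

\begin{proof}[Proof of Theorem \ref{flat}]
Let $A_j:=\max_{B^{k,j}}a_k^2>0$, and put
$$
G^*:=\max_{[\lambda_-,\lambda_+]}G,\qquad G_*:=\max\{G(\lambda_-),G(\lambda_+)\}.
$$
Then $\max_\CC G_k=G^*\sum_jA_j$. If $\theta\in\partial\CC$, then for some $j$ either $t\xi_j\in\partial B^{k,j}$, where $a_k$ vanishes, or $\lambda_j=\lambda_\pm$. In both cases the $j$-th term of $G_k(\theta)$ is at most $A_jG_*$. By Lemma \ref{Glemma},
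$$
\max_\CC G_k-\max_{\partial\CC}G_k\geq(G^*-G_*)\min_jA_j>0,
$$
and this lower bound does not depend on $t$. So by Proposition \ref{expansion}, for small $t$ the function $\Phi$ attains its minimum over the compact set $\CC$ at an interior point $\theta$.

By Proposition \ref{reduction}, $v_k:=u_\theta+\phi_\theta$ is a weak solution of $-\Delta v-Vv=v_+^p$. Testing with its negative part gives
$$
\|(v_k)_-\|^2=\int V(v_k)_-^2\leq\tfrac12\|(v_k)_-\|^2.
$$
Hence $v_k\geq0$, and $v_k$ solves \eqref{scaled}. Since $u_\theta^{p+1}\geq\sum_j\sigma_j^{p+1}$,
$$
\|v_k\|_{p+1}\geq k^{\frac1{p+1}}\|\sigma\|_{p+1}-Ct^{11},
$$
which gives the stated lower bound for small $t$. Every smallness condition on $t=t_k$ was independent of the $t_l$ with $l\neq k$, so these conditions define the required $\bar t_k$.
\end{proof}

\end{document}
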